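\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\CS{\mathcal S}
\def\al{\alpha}
\def\ga{\gamma}
\def\si{\sigma}
\def\ve{\varepsilon}

\begin{document}

\title[A short proof of the shape theorems]
{A short proof of the shape theorems for random pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miner and Pak found the asymptotic probability that a random \textbf{123}- or
\textbf{132}-avoiding permutation has a given value in a given position.  We give a short
self-contained proof of their six main theorems, with all exponents and limiting constants.
It rests on one linear equation for a generating function and one estimate of a finite product.
The resulting formulas hold uniformly across the phase transitions.
\end{abstract}

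\maketitle

\section*{Introduction}

Two families counted by the Catalan numbers can have very different typical members.
Permutations avoiding a pattern of length three are a good example.  Each pattern is avoided
by exactly $C_n$ permutations of size~$n$, and up to symmetry only \textbf{123} and
\textbf{132} need to be considered.  Miner and Pak~\cite{MP} averaged the permutation matrices
in each of these two classes and computed the entries asymptotically.  For \textbf{123} they
found a single phase transition, at distance $n^{1/2}$ from the anti-diagonal.  For
\textbf{132} they found a second one at distance $n^{3/8}$, along with a polynomial tail and
a spike in one corner.

Their proof starts from exact formulas and applies Stirling's formula to the summands.  It
then goes through two optimization lemmas and twelve lemmas for the separate regimes.
Other authors have obtained some of the regimes, as well as limit theorems of a different kind
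(see Subsection~\ref{ss:fin-hist}), but we know of no other proof of the whole result.

Here we show that most of this work can be avoided.  Both exact formulas come from the same
linear equation.  Their summands are finite products, to which we apply the inequality
$1-x\le e^{-x}$.  This gives the exponential decay at once and supplies the bound needed for
dominated convergence.  The remaining analysis has two cases, one for each side of the
anti-diagonal.  A few constants in~\cite{MP} need small corrections, which are listed in
Subsection~\ref{ss:compare}.

Section~\ref{s:big} describes the idea, Section~\ref{s:def} fixes notation, and
Section~\ref{s:main} states the theorems.  The two lemmas behind them are in
Section~\ref{s:exact}, and the proofs are completed in Sections~\ref{s:123} and~\ref{s:132}.
Earlier work is discussed in Section~\ref{s:fin}.

\section{The big picture}\label{s:big}

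\subsection{The setup}
Write $P_n(j,k)$ for the number of \textbf{123}-avoiding $\si\in S_n$ with $\si(j)=k$, and
$Q_n(j,k)$ for the same count with \textbf{132}.  We describe a \emph{cell}
$(j,k)\in\{1,\dots,n\}^2$ by the numbers
\[
p=n+1-j,\qquad q=n+1-k,\qquad d=p+q-n,\qquad N=\frac{pq}{p+q}\,.
\]
The anti-diagonal is the line $d=1$, and $\sqrt N$ is the natural unit of distance from it.

We will find a function $g(h)$, close to $e^{-h^2/4N}$, and a factor $K$ such that for $d\ge1$
\[
\frac{P_n(j,k)}{C_n}=K\,d^2g(d),\qquad
\frac{Q_n(j,k)}{C_n}=K\sum_{r\ge0}\frac{C_r}{4^r}\,(d+r)^2g(d+r).
\]
The weights $C_r/4^r$ add up to~$2$ and decay like $r^{-3/2}$.  For $d=O(\sqrt N)$, expand the
square $(d+r)^2$.  The term $d^2$ contributes about $2d^2g(d)$, the term $r^2$ contributes a
multiple of $N^{3/4}$, and the cross term is negligible.  The first two balance when $d$ is of
order $N^{3/8}$, and this is the second phase transition.

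\subsection{A numerical example}
For $n=7$ and $(j,k)=(4,3)$ we have $p=4$, $q=5$ and $d=2$.  Lemma~\ref{l:exact} below gives
$P_7(4,3)=5\cdot14=70$ and $Q_7(4,3)=5\cdot14+3\cdot9+1\cdot4\cdot2=105$, as found by
enumeration in~\cite{MP}.

\section{Definitions and basic observations}\label{s:def}

\subsection{Asymptotics}
The cell may depend on $n$, and $f\sim f'$ means $f/f'\to1$ as $n\to\infty$.  In exponents,
$h^2/4N$ stands for $h^2/(4N)$, and so on.  Note that
\[
\frac1N=\frac1p+\frac1q\,,\qquad \frac12\le N\le\frac n2\,,\qquad
\frac12\min\{p,q\}\le N\le\min\{p,q\}.
\]
A sequence tends to~$1$ if each of its subsequences has a further subsequence that does.  So in
proving an asymptotic equivalence we may assume that $|d|/\sqrt N$ has a limit in $[0,\infty]$.

Let $N\to\infty$, and let $F_n$ be defined at the points $s=h/\sqrt N$, $h=1,2,\dots$.  Suppose
that $F_n(s)=O(e^{-s})$ uniformly, and that $F_n(s_n)\to F(s)$ whenever $s_n\to s>0$.  Then
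\begin{equation}\label{e:riemann}
\frac1{\sqrt N}\sum_{h\ge1}F_n\Bigl(\frac h{\sqrt N}\Bigr)\longrightarrow\int_0^\infty F(s)\,ds.
\end{equation}
This is dominated convergence for the step functions $F_n(\lceil s\sqrt N\rceil/\sqrt N)$.

\subsection{Catalan and ballot numbers}
Let $C_r=\frac1{r+1}\binom{2r}r$, let $C(x)=\sum_{r\ge0}C_rx^r$, and put
$T(x)=xC(x)=\frac12(1-\sqrt{1-4x})$, so that $T(1-T)=x$.  Set $\ga_r=C_r/4^r$.  By Stirling's
formula and $C(1/4)=2$,
\begin{equation}\label{e:gamma}
\ga_r\sim\frac1{\sqrt\pi\,r^{3/2}}\quad\text{as }r\to\infty,\qquad\sum_{r\ge0}\ga_r=2.
\end{equation}
The coefficients of the powers of $T$ are the classical \emph{ballot numbers}.  Lagrange
inversion \cite[\S5.4]{Sta} gives
\begin{equation}\label{e:ballot}
t(p,h):=[x^p]\,T(x)^h=\frac hp\,[u^{p-h}]\,(1-u)^{-p}=\frac{h\,(2p-h-1)!}{p!\,(p-h)!}
\qquad(1\le h\le p),
\end{equation}
and $t(p,h)=0$ for $h>p$.

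\subsection{Pattern avoidance and symmetries}
A permutation \emph{avoids} \textbf{123} if it has no subsequence $u,v,w$ with $u<v<w$.  It
avoids \textbf{132} if it has none with $u<w<v$.  The two classes are denoted $\CS_n(123)$ and
$\CS_n(132)$, and each has $C_n$ elements (see~\cite{Knu,SS}).  Rotating a permutation matrix by
$180^\circ$ preserves the first class, and transposing it preserves the second.  Hence
\begin{equation}\label{e:sym}
P_n(j,k)=P_n(n+1-j,n+1-k),\qquad Q_n(j,k)=Q_n(k,j).
\end{equation}

\subsection{Records}
Call an entry a \emph{record} if it is smaller than every entry to its left.  The next lemma is
the bijection of Simion and Schmidt~\cite{SS}.  We include its proof.

\begin{lem}\label{l:SS}
For every $\si\in S_n$, each of $\CS_n(123)$ and $\CS_n(132)$ contains exactly one permutation
whose records have the same positions and values as those of~$\si$.
\end{lem}

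\begin{proof}
The permutations with these records are obtained by filling the other positions from left to
right.  The options at each step are the unused non-record values that exceed the nearest record
on the left.  All values filled in earlier also exceed that record.  So the number of options
does not depend on earlier choices, and it is positive because $\si$ exists.

Now $v,w$ end a subsequence $u,v,w$ with $u<\min\{v,w\}$ if and only if $v$ was chosen at a step
where $w$ was another option.  Thus we avoid \textbf{123} exactly when we always take the largest
option, and \textbf{132} exactly when we always take the smallest.
\end{proof}

\section{Main results}\label{s:main}

From now on we abbreviate $P=P_n(j,k)/C_n$ and $Q=Q_n(j,k)/C_n$.

\subsection{Uniform asymptotics}
For $s,\theta\ge0$ define
\[
\varphi(s)=\frac{s^2e^{-s^2/4}}{4\sqrt\pi}\,,\qquad
\psi(\theta)=\frac1{4\pi}\int_0^\infty\frac{s^2e^{-s^2/4}}{(s+\theta)^{3/2}}\,ds.
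\]

\begin{thm}\label{t:main}
For all cells with $d\ge1$ we have, with an absolute implied constant,
\begin{equation}\label{e:tail}
P\le Q=O\bigl(N^{-1/2}e^{-d^2/16N}\bigr).
\end{equation}
If $N\to\infty$ and $1\le d=O(\sqrt N)$, then
\begin{align}
P&\sim N^{-1/2}\,\varphi\bigl(d/\sqrt N\bigr),\label{e:P}\\
Q&\sim 2P+N^{-3/4}\,\psi(0).\label{e:Qabove}
\end{align}
If $N\to\infty$ and $d\le0$, then
\begin{equation}\label{e:Qbelow}
Q\sim\Bigl(\frac n{p+q}\Bigr)^{3/2}N^{-3/4}\,\psi\bigl(|d|/\sqrt N\bigr).
\end{equation}
\end{thm}

The theorems of Miner and Pak concern particular sequences of cells.  Fix $a,b\in[0,1]$,
$\al\in[0,1)$ and $c\in\mathbb R$, where we take $\al=0$ if $c=0$.  Consider cells with
\[
j=an-cn^\al+O(1),\qquad k=bn-cn^\al+O(1).
\]
When $a+b=1$ we assume $0<a<1$ and put
\[
A=a(1-a),\qquad \eta=\frac{c^2}{\sqrt\pi\,A^{3/2}}\,,\qquad\kappa=e^{-c^2/A}.
\]
Below, $\ve\in(0,1)$ depends only on $a,b,c,\al$, and inequalities involving $\ve$ hold for all
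large~$n$.

\subsection{Shape of \textbf{123}-avoiding permutations}
For $a+b=1$ and $\al=0$ the rounding affects~$P$.  In this case we follow \cite{MP} and take
$j+k=n+1-2c$.

\begin{thm}[cf.\ {\cite[Theorems 3.1--3.3]{MP}}]\label{t:123}
If $a+b\ne1$, then $P<\ve^n$.  If $a+b=1$ and $\al>\frac12$, then $P<\ve^{n^{2\al-1}}$.
If $a+b=1$ and $\al\le\frac12$, then
\[
P\sim L\,n^{2\al-3/2},\qquad\text{where}\quad
L=\begin{cases}
(2|c|+1)^2\big/\bigl(4\sqrt\pi\,A^{3/2}\bigr)&\text{if }\al=0,\\
\eta&\text{if }0<\al<\frac12,\\
\eta\kappa&\text{if }\al=\frac12.
\end{cases}
\]
\end{thm}

\subsection{Shape of \textbf{132}-avoiding permutations}
Here the rounding matters only when $\al=0$ and $\max\{a,b\}=1$.  In this case $c$ is a
nonnegative integer, and we take $j=n-c$ if $a=1$, and $k=n-c$ if $b=1$.

\begin{thm}[cf.\ {\cite[Theorems 3.4--3.6]{MP}}]\label{t:132}
If $a+b<1$, then $Q<\ve^n$.  If $a+b=1$, $c>0$ and $\al>\frac12$, then $Q<\ve^{n^{2\al-1}}$.
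In all other cases $Q\sim M\,n^{-G}$, with $G$ and $M$ given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|l|l|c|c}
&\text{location}&\text{regime}&G&M\\ \hline
1&a+b=1&\al<\frac38,\ \text{or }c<0\text{ and }\al<\frac12&\frac34&z(a)\\
2&&c>0,\ \al=\frac38&\frac34&z(a)+2\eta\\
3&&c>0,\ \frac38<\al<\frac12&\frac32-2\al&2\eta\\
4&&c>0,\ \al=\frac12&\frac12&2\eta\kappa\\
5&&c<0,\ \al=\frac12&\frac34&x(a,c)\\
6&&c<0,\ \al>\frac12&\frac32\al&w(c)\\ \hline
7&1<a+b<2&\al>0\text{ or }\max\{a,b\}<1&\frac32&v(a,b)\\
8&&\al=0\text{ and }\max\{a,b\}=1&\frac32&\beta(c)\,v(a,b)\\ \hline
9&a=b=1&\al>0&\frac32\al&w(c)\\
10&&\al=0&0&u(c)
\end{array}
\]
where
\begin{gather*}
z(a)=\frac{\Gamma(3/4)}{2^{3/2}\pi A^{3/4}}\,,\qquad
x(a,c)=\frac1{4\pi A^{3/2}}\int_0^\infty\frac{s^2e^{-s^2/4A}}{(s+2|c|)^{3/2}}\,ds,\\
w(c)=\frac1{2^{5/2}\sqrt\pi\,|c|^{3/2}}\,,\qquad
v(a,b)=\frac1{2\sqrt\pi\,(2-a-b)^{3/2}(a+b-1)^{3/2}}\,,\\
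\beta(c)=1-\frac1{4^{c+1}}\binom{2c+2}{c+1},\\
u(c)=\sum_{s=0}^c\Bigl(\frac{s+1}{2c+1-s}\Bigr)^2\binom{2c+1-s}{c+1}^24^{s-2c-1}.
\end{gather*}
\end{thm}

\subsection{Comparison with the original statements}\label{ss:compare}
Theorems~\ref{t:123} and~\ref{t:132} differ from the six theorems in the arXiv version
of~\cite{MP} in three details.

First, the constants $x(a,c)$, $w(c)$ and the first value of $L$ are printed there with $c$ in
place of~$|c|$.  For $c<0$ the absolute value is needed to make $x$ and $w$ real, and to make $L$
agree with~\eqref{e:sym}.

Second, row~8 is printed there without the factor $\beta(c)$.  The identity
$Q_n(n,k)=C_{k-1}C_{n-k}$ confirms that $\beta(0)=\frac12$ must be present.

Third, we leave out the endpoints $a\in\{0,1\}$ of the line $a+b=1$.  At these endpoints $A=0$,
and the indices used in~\cite{MP} fall outside the matrix, except for the corner $(1,n)$ where
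$P=C_{n-1}/C_n$.

\section{Exact formulas and a technical lemma}\label{s:exact}

\subsection{Combinatorics of a marked entry}

\begin{lem}\label{l:exact}
For every cell,
\[
Q_n(j,k)=\sum_{h\ge\max\{1,d\}}t(p,h)\,t(q,h)\,C_{h-d}\,.
\]
If $d\ge1$, then also $P_n(j,k)=t(p,d)\,t(q,d)$.
\end{lem}

\begin{proof}
Mark one entry $\si(j)=k$ of a permutation $\si\in\CS_n(132)$, and give the result the weight
$x^py^qz^n$.  Thus $p$ counts the entries weakly to the right of the mark, and $q$ counts the
entries at least as large as the mark.  Let $H$ be the sum of these weights over all $n$, $\si$
and~$j$.  Put $X=T(xz)$ and $Y=T(yz)$.

A permutation $\si=\lambda\,n\,\mu$ avoids \textbf{132} if and only if $\lambda$ and $\mu$ do and
every entry of $\lambda$ exceeds every entry of~$\mu$.  There are three places for the mark.
\begin{itemize}
\item If it is on $n$, then $p=|\mu|+1$ and $q=1$.  This contributes $yX\,C(z)$.
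\item If it is in $\lambda$, then appending $n\,\mu$ raises $p$ by $|\mu|+1$ and $q$ by~$1$.
This contributes $yXH$.
\item If it is in $\mu$, then prepending $\lambda\,n$ keeps $p$ and raises $q$ by $|\lambda|+1$.
This contributes $YH$.
\end{itemize}
Therefore $(1-Y)H=yX\,(C(z)+H)$.  Since $Y(1-Y)=yz$, this says $H=(XY/z)(C(z)+H)$, so
\[
H=C(z)\sum_{h\ge1}\Bigl(\frac{XY}z\Bigr)^h .
\]
The coefficient of $x^py^q$ in $(XY/z)^h$ is $t(p,h)\,t(q,h)\,z^{p+q-h}$, and
$n-(p+q-h)=h-d$.  This proves the first formula.

Now require the mark to be a record.  A mark in $\lambda$ or $\mu$ is a record of $\si$ exactly
when it is a record of that block, and $n$ is a record exactly when $\lambda$ is empty.  So the
same computation applies with $1$ in place of $C(z)$, and only the term $h=d$ remains.  Hence,
for $d\ge1$, exactly $t(p,d)\,t(q,d)$ members of $\CS_n(132)$ have a record at $(j,k)$.  By
Lemma~\ref{l:SS} the same is true of $\CS_n(123)$.

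Finally, let $\si\in\CS_n(123)$ and suppose that $\si(j)=k$ is not a record.  Then it is preceded
by a smaller entry, and therefore also by all $n-k$ larger entries.  This gives $j-1\ge n-k+1$,
that is, $d\le0$.  So for $d\ge1$ every permutation counted by $P_n(j,k)$ has a record at $(j,k)$.
\end{proof}

\subsection{A product estimate}
By~\eqref{e:ballot} we have $t(p,1)=C_{p-1}$ and
\[
\frac{t(p,h+1)}{t(p,h)}=\frac{h+1}{2h}\Bigl(1-\frac{h-1}{2p-h-1}\Bigr)\qquad(1\le h<p).
\]
Multiplying these ratios gives
\begin{equation}\label{e:rho}
t(p,h)=2^{1-h}\,h\,C_{p-1}\,\rho_p(h),\qquad
\rho_p(h):=\prod_{i=0}^{h-2}\Bigl(1-\frac i{2p-2-i}\Bigr)
\end{equation}
for $1\le h\le p$.  Put $\rho_p(h)=0$ for $h>p$, and define
\[
g(h)=\rho_p(h)\,\rho_q(h),\qquad K=\frac{\ga_{p-1}\,\ga_{q-1}}{4\ga_n}\,.
\]
Substitute~\eqref{e:rho} into Lemma~\ref{l:exact}.  The powers of $4$ cancel because $p+q-d=n$,
and we obtain
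\begin{equation}\label{e:exact}
P=K\,d^2g(d)\quad\text{if }d\ge1,\qquad\quad
Q=K\sum_{h\ge\max\{1,d\}}\ga_{h-d}\,h^2g(h).
\end{equation}
By~\eqref{e:gamma} and $pq=N(p+q)$,
\begin{equation}\label{e:K}
K\sim\frac1{4\sqrt\pi}\Bigl(\frac n{p+q}\Bigr)^{3/2}N^{-3/2}\qquad\text{as }N\to\infty,
\end{equation}
and for every cell $K$ is at most an absolute constant times the right side.

\begin{lem}[Technical lemma]\label{l:gauss}
For all $p,q,h\ge1$ we have $0\le g(h)\le4e^{-h^2/8N}$.  If $N\to\infty$ and
$1\le h=O(\sqrt N)$, then $g(h)\sim e^{-h^2/4N}$.
\end{lem}

\begin{proof}
The factor with index $i$ in~\eqref{e:rho} lies between $0$ and $e^{-i/2p}$.  Since
$1/p+1/q=1/N$, it follows that
\[
0\le g(h)\le e^{-(h-1)(h-2)/4N}.
\]
The first claim follows from $2(h-1)(h-2)\ge h^2-5$ and $e^{5/8N}\le e^{5/4}<4$.

For the second claim, recall that $N\le p$, so $h\le p/2$ eventually.  The factor with index $i$
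then has logarithm $-i/(2p)+O(h^2/p^2)$.  Summing over $i$ gives
\[
\log\rho_p(h)=-\frac{h^2}{4p}+O\Bigl(\frac hp+\frac{h^3}{p^2}\Bigr)=-\frac{h^2}{4p}+O(N^{-1/2}).
\]
It remains to add the same estimate for~$q$.
\end{proof}

\section{Analysis of \textbf{123}-avoiding permutations}\label{s:123}

\subsection{Proof of \eqref{e:tail} and \eqref{e:P}}
Let $d\ge1$.  In~\eqref{e:exact}, $P$ is the first term of the sum for $Q$, so $P\le Q$.  As
$p+q>n$, we have $K=O(N^{-3/2})$.  For $h\ge d$, Lemma~\ref{l:gauss} gives
\[
h^2g(h)\le4h^2e^{-h^2/16N}\,e^{-d^2/16N}\le64N\,e^{-d^2/16N}.
\]
Since $\sum\ga_r=2$, this proves~\eqref{e:tail}.

If $N\to\infty$ and $d=O(\sqrt N)$, then $p+q=n+d\sim n$, and so $K\sim N^{-3/2}/(4\sqrt\pi)$.
Now \eqref{e:P} follows from $P=Kd^2g(d)$ and Lemma~\ref{l:gauss}.\qed

\subsection{Proof of Theorem~\ref{t:123}}\label{ss:123}
The first symmetry in~\eqref{e:sym} replaces $(a,b,c)$ by $(1-a,1-b,-c)$.  So we may assume that
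$a+b<1$, or that $a+b=1$ and $c\ge0$.  We have
\[
d=(1-a-b)\,n+2cn^\al+O(1).
\]
Since $\frac12\le N\le\frac n2$, the bound~\eqref{e:tail} gives $P\le Q=O(e^{-d^2/8n})$ for
$d\ge1$.  If $a+b<1$, then $d^2/n\sim(1-a-b)^2n$.  If $a+b=1$ and $\al>\frac12$, then
$d^2/n\sim4c^2n^{2\al-1}$.  This proves both exponential bounds.

Let $a+b=1$ and $\al\le\frac12$.  Then $N\sim An$, and \eqref{e:P} becomes
\[
P\sim\frac{d^2\,e^{-d^2/4An}}{4\sqrt\pi\,(An)^{3/2}}\,.
\]
Here $d=2c+1$ if $\al=0$, and $d\sim2cn^\al$ otherwise.  This gives the three values of~$L$.\qed

\section{Analysis of \textbf{132}-avoiding permutations}\label{s:132}

\subsection{Proof of \eqref{e:Qabove}}
We may assume that $d/\sqrt N\to\tau<\infty$.  Putting $h=d+r$ in~\eqref{e:exact}, we get
\[
Q/K=d^2S_0+2d\,S_1+S_2,\qquad\text{where}\quad S_i=\sum_{r\ge0}r^i\,\ga_r\,g(d+r).
\]
We estimate the three sums by \eqref{e:gamma} and Lemma~\ref{l:gauss}.

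For each fixed $r$ we have $g(d+r)\to e^{-\tau^2/4}$.  As $g$ is bounded and $\sum\ga_r=2$,
dominated convergence gives $S_0\sim2g(d)$.

Next, $S_1=O\bigl(\int_0^\infty r^{-1/2}e^{-r^2/8N}\,dr\bigr)=O(N^{1/4})$.  Since
$2dN^{3/8}\le d^2+N^{3/4}$, it follows that $2d\,S_1=o(d^2+N^{3/4})$.

For $S_2$, apply~\eqref{e:riemann} to $F_n(s)=N^{3/4}\ga_r\,s^2g(d+r)$, where $r=s\sqrt N$.  This
function is $O(s^{1/2}e^{-s^2/8})$, and we obtain
\[
N^{-3/4}S_2\longrightarrow I(\tau):=\frac1{\sqrt\pi}\int_0^\infty s^{1/2}e^{-(s+\tau)^2/4}\,ds.
\]

Both $\lim g(d)$ and $I(\tau)$ are positive, so the three estimates give
\[
Q/K\sim2d^2g(d)+I(\tau)\,N^{3/4}.
\]
If $\tau>0$, then $N^{3/4}=o(d^2)$.  So in every case we may replace $I(\tau)$ by
$I(0)=4\sqrt\pi\,\psi(0)$.  Multiplying by $K\sim N^{-3/2}/(4\sqrt\pi)$
proves~\eqref{e:Qabove}.\qed

\subsection{Proof of \eqref{e:Qbelow}}
Put $\theta=|d|/\sqrt N$, and assume that $\theta\to\tau\in[0,\infty]$.  For $h=s\sqrt N$ let
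\[
F_n(s)=(1+\theta)^{3/2}N^{3/4}\,\ga_{h+|d|}\,s^2g(h),\qquad
F(s)=\frac{s^2e^{-s^2/4}}{\sqrt\pi}\Bigl(\frac{1+\tau}{s+\tau}\Bigr)^{3/2},
\]
where the last fraction is read as $1$ if $\tau=\infty$.  We have $h+|d|=(s+\theta)\sqrt N$ and
$(1+\theta)/(s+\theta)\le\max\{1,1/s\}$.  By \eqref{e:gamma} and Lemma~\ref{l:gauss}, therefore,
$F_n(s)=O\bigl((s^2+s^{1/2})e^{-s^2/8}\bigr)$, and $F_n(s_n)\to F(s)$ whenever $s_n\to s>0$.
Now \eqref{e:exact} and~\eqref{e:riemann} give
\[
(1+\theta)^{3/2}N^{-3/4}\,Q/K\longrightarrow\int_0^\infty F(s)\,ds>0.
\]
By dominated convergence with the same bound, $(1+\theta)^{3/2}\,4\sqrt\pi\,\psi(\theta)$ has the
same limit.  Hence $Q\sim4\sqrt\pi\,KN^{3/4}\psi(\theta)$, which is \eqref{e:Qbelow}
by~\eqref{e:K}.  This completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Proof of Theorem~\ref{t:132}}
The exponential bounds in Subsection~\ref{ss:123} were proved for $Q$ as well as for~$P$.  It
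remains to read off the table.  By dominated convergence and the gamma integral, $\psi$ is
continuous on $[0,\infty)$ and
\[
\psi(0)=\frac{\Gamma(3/4)}{2^{3/2}\pi}\,,\qquad
\psi(\theta)\sim\frac1{2\sqrt\pi\,\theta^{3/2}}\quad\text{as }\theta\to\infty.
\]

\smallskip\noindent\emph{Rows 1--5.}
Here $p+q\sim n$, $N\sim An$ and $d=2cn^\al+O(1)$.  Along the cells with $d\ge1$, formulas
\eqref{e:P} and~\eqref{e:Qabove} give
\[
Q\sim\frac{d^2\,e^{-d^2/4An}}{2\sqrt\pi\,(An)^{3/2}}+z(a)\,n^{-3/4}.
\]
The first term has order $n^{2\al-3/2}$, and comparing the two terms gives rows 1--4.  Along the
cells with $d\le0$, formula~\eqref{e:Qbelow} gives $Q\sim(An)^{-3/4}\psi(\tau)$, where $\tau=0$
if $\al<\frac12$, and $\tau=2|c|/\sqrt A$ if $\al=\frac12$.  The first case is row~1.  The second
is row~5, after the substitution $s\mapsto s/\sqrt A$ in the integral.

\smallskip\noindent\emph{Rows 6, 7 and 9.}
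Here $p,q\to\infty$.  Indeed, if $a=1$ then $\al>0$, so $j\le n$ forces $c>0$ and $p\sim cn^\al$,
and likewise if $b=1$.  Also $d/\sqrt N\to-\infty$.  So \eqref{e:Qbelow} becomes
\[
Q\sim\frac1{2\sqrt\pi}\Bigl(\frac n{(p+q)\,|d|}\Bigr)^{3/2}.
\]
In rows 6 and 9 we have $(p+q)|d|\sim2|c|\,n^{1+\al}$, which gives $w(c)$.  In row~7 we have
$(p+q)|d|\sim(2-a-b)(a+b-1)\,n^2$, which gives $v(a,b)$.

\smallskip\noindent\emph{Row 8.}
By~\eqref{e:sym} we may take $a=1$.  Then $p=c+1$ is fixed, $q\sim(1-b)n$ and $d\sim-bn$.  For
each $h\le p$ we have $\rho_q(h)\to1$ and $\ga_{q-1}\ga_{h-d}/(2\ga_n)\sim v(1,b)\,n^{-3/2}$.
Put $U=2T(x/4)=1-\sqrt{1-x}$.  By \eqref{e:exact} and~\eqref{e:rho},
\[
\frac{n^{3/2}\,Q}{v(1,b)}\longrightarrow\sum_{h=1}^p\frac{h\,2^h\,t(p,h)}{4^p}
=[x^p]\,\frac U{(1-U)^2}=[x^p]\Bigl(\frac1{1-x}-\frac1{\sqrt{1-x}}\Bigr)=\beta(c).
\]

\smallskip\noindent\emph{Row 10.}
Here $p=q=c+1$ and $C_{h-d}/C_n\to4^{h-2p}$.  By Lemma~\ref{l:exact},
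$Q\to\sum_{h=1}^pt(p,h)^2\,4^{h-2p}$.  With $h=s+1$, this is $u(c)$.\qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
The formulas of Lemma~\ref{l:exact} are due to Miner and Pak \cite[Lemmas 4.2 and~5.3]{MP}, who
derive them from Dyck path bijections and a decomposition around the entry $(j,k)$.  They also
saw that $P$ is the first term of the sum for~$Q$, that the factor~$2$ is $\sum C_r/4^r$, and that
the transition at $\al=\frac38$ comes from a competition between bounded $r$ and $r$ of
order~$\sqrt n$.  What we add is the derivation of both formulas from one equation, the use of a
single bound valid for all summands, and the uniform statement of Theorem~\ref{t:main}.

The tools are standard.  Splitting a permutation at its largest entry goes back to
Knuth~\cite{Knu}, and it was used in~\cite{RSZ} to count entries on a given diagonal.  The proof
of Lemma~\ref{l:gauss} follows the classical proof of the de~Moivre--Laplace theorem by ratios of
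consecutive terms \cite[Ch.~VII]{Fel}.

\subsection{}\label{ss:fin-hist}
Atapour and Madras~\cite{AM} obtained the product formula for records independently, in the
equivalent setting of \textbf{312}-avoiding permutations.  They also found the exact rate of
exponential decay, which the bound~\eqref{e:tail} does not give.  Madras and Pehlivan~\cite{MaP}
independently found the sum for $Q_n(j,k)$ when $d\le0$.  They proved row~7 for cells at linear
distance from the boundary, with an error term.

Hoffman, Rizzolo and Slivken \cite{HRS1,HRS2} described the fluctuations and the fixed points of
these permutations in terms of Brownian excursion.  Large deviation principles for the associated
permutons were recently proved in~\cite{BDFKM}.  As the authors of that paper point out, such
principles do not control the probability of a single cell.

\subsection{}
Miner and Pak ask whether the peaks of $P_n(k,k)$ and $Q_n(k,k)$ just before the midpoint have
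asymptotically the same location and a constant ratio \cite[\S9.5]{MP}.  Theorem~\ref{t:main}
shows that they do.  For $j=k\le(n+1)/2$ we have $d=n+2-2k\ge1$ and $N=(n+d)/4$.  So
\eqref{e:tail}--\eqref{e:Qabove} give
\[
\sqrt n\,P=2\varphi\bigl(2d/\sqrt n\bigr)+o(1),\qquad
\sqrt n\,Q=4\varphi\bigl(2d/\sqrt n\bigr)+o(1),
\]
uniformly in this range.  The function $\varphi$ has its unique maximum at~$2$.  Hence both maxima
over the range occur at $k=\frac n2-\bigl(\frac12+o(1)\bigr)\sqrt n$, and their ratio tends to~$2$.

\subsection{}
Our proof of~\eqref{e:Qabove} discards a cross term whose relative size can be of order
$N^{-1/8}$, so the convergence is slow.  It would be useful to have a full asymptotic expansion
of~$Q$ that is uniform in~$d$.

\end{document}
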